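\documentclass[10pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\snr}{\mathsf{SNR}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pdet}{pdet}

\begin{document}
\title{The Price of Universal Stability in Unlabeled Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In unlabeled sensing one observes $N$ entries of $Ax$, where $A$ is a known $M\times K$ matrix, without being told which entries they are. Unnikrishnan, Haghighatshoar and Vetterli proved that $N=2K$ noiseless observations determine every $x$, and asked whether recovery is stable uniformly in $x$. We answer this question by estimating the worst-case noise amplification $\kappa$ of the best decoder. At $N=2K$ we prove that $\kappa\ge 2^{\Omega(K)}$ for all matrices outside an explicit algebraic hypersurface, and for all matrices without exception when at least $K$ entries are unobserved. For these classes and polynomial $M$, a polynomial $\kappa$ is attainable if and only if $N\ge(2+\Omega(1))K$. The smallest value of $\log\kappa$ is $\frac{N}{N-2K+1}\log K$, up to a constant factor when $N-2K\ge K^{1/2+\eta}$ and up to a factor $O(\log^2K)$ in general. For Gaussian matrices with $M$, $N$ and $N-2K$ proportional to $K$ we find the exact order $\kappa\asymp N^{N/(N-2K)}$. Its square is the threshold signal-to-noise ratio for universal recovery. Below the threshold some signal cannot be told from its negative.
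\end{abstract}

\section{Introduction}

Consider the measurement model
\begin{equation}\label{eq:model}
y=SAx+w .
\end{equation}
Here $A\in\R^{M\times K}$ is known, $x\in\R^K$ is the signal, $w$ is noise, and the unknown matrix $S$ selects $N$ distinct rows and lists them in some order. The model describes sampling at unknown locations and data association problems. For $M=N$ it is also called shuffled linear regression.

Unnikrishnan, Haghighatshoar and Vetterli \cite{UHV} showed that when $w=0$ and $A$ is random, $N\ge2K$ observations determine \emph{every} signal, and that $2K$ is the threshold for this property. They also proved that the error for each fixed signal vanishes with the noise. They left open the stability of recovery uniformly over all signals. A short argument shows that the worst-case noise amplification is finite whenever noiseless recovery is universal (Proposition~\ref{prop:alg}). What matters is its size, which decides whether the threshold $2K$ can be used at realistic precision and, if it cannot, how much each further measurement helps.

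A small example shows the source of instability. If $v_1+v_2+v_3=0$, then
\[
(t,\ t+v_1,\ t+v_1+v_2)+(v_1,v_2,v_3)=(t+v_1,\ t+v_1+v_2,\ t).
\]
Adding $v$ has only changed the order of the entries. The same happens on a block of any length on which $v$ sums to zero. Suppose now that the entries of $v=Au$ split into $N-K$ blocks with very small sums. Arranging a cycle on each block imposes $K$ linear equations on $x$, and generically these can be solved. The signals $x$ and $x+u$ then have almost the same unlabeled measurements. We prove that the designer of $A$ cannot prevent such splittings.

The uniqueness theorem of \cite{UHV} has been reproved and generalized in \cite{HLS,TP,Dok,PT}. Peng and Tsakiris \cite{PT} give a non-asymptotic stability bound under a noise condition that depends on the signal. Qualitative links between uniqueness and stability appear in \cite{HLS2,BTW}. Quantitative bounds are known for order-preserving selections \cite{HC}, and for sorted projections of point clouds, where the injectivity question is a different one \cite{Dym}. The statistical literature \cite{PWC,HSS,LWX,GWX} studies a signal that is fixed before $A$ is drawn, so it does not address the universal guarantee. Over finite fields, random Reed--Solomon codes withstand permutations and deletions, over exponentially large alphabets at the threshold \cite{Con} and over polynomial alphabets with a linear surplus \cite{ZSZG}.

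The closest question to ours comes from real phase retrieval, where signs are lost instead of labels. Balan and Wang \cite{BW} conjectured that every matrix at the injectivity threshold is exponentially unstable; see also \cite[Conjecture~20]{Rand}. Sharp exponential rates are known for random matrices \cite{Shm,WHY}, and to our knowledge the conjecture is open. Our main result is its counterpart for unlabeled sensing, for the classes of matrices described below.

\medskip
\noindent\textit{Contributions}:
\begin{itemize}
\item We prove deterministic lower bounds on the noise amplification. They are exponential at $N=2K$ and superpolynomial whenever $N=(2+o(1))K$. They apply to every generic matrix, and to every matrix if $M\ge N+K$.
\item We prove an upper bound for random matrices, valid for all $M\ge N\ge2K$. The two bounds determine how stability depends on the number of measurements.
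\item For Gaussian matrices in the proportional regime we find the noise amplification, and the signal-to-noise threshold for universal recovery, up to constant factors.
\end{itemize}

\noindent\textit{Paper organization}: Section~\ref{sec:main} states the results, and Section~\ref{sec:alg} relates them to decoding. Section~\ref{sec:proof} proves the lower bounds. Sections~\ref{sec:random} and~\ref{sec:gauss} treat random and Gaussian matrices. Section~\ref{sec:conc} concludes.

\medskip
\noindent\textit{Notations and terminology}: We write $[n]=\{1,\dots,n\}$. Norms are Euclidean or operator norms, and logarithms are natural. The rows of $A$ are $a_1,\dots,a_M$. For a family $(b_i)$ of numbers or vectors, $b(B)=\sum_{i\in B}b_i$. The product of the nonzero eigenvalues of a positive semidefinite matrix is denoted by $\pdet$. The positive constants $c,C$ may change from line to line.

\section{Problem Statement and Main Result}\label{sec:main}

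Throughout, $K\ge2$, $M\ge N\ge2K$, and
\[
s=N-2K
\]
is the number of surplus measurements. Let $\mathcal S$ be the set of $N\times M$ selection matrices. Define
\[
D_A(x,x')=\min_{S,S'\in\mathcal S}\|SAx-S'Ax'\|,\qquad
\alpha(A)=\inf_{x\ne x'}\frac{D_A(x,x')}{\|x-x'\|},\qquad
\kappa(A)=\frac{\|A\|}{\alpha(A)},
\]
with $\kappa(A)=\infty$ if $\alpha(A)=0$. Taking $x'=0$ shows that $\kappa(A)\ge1$.

Call $A$ \emph{generic} if, for every forest with $K$ edges on the vertex set $[M]$, the vectors $a_i-a_j$ associated with its edges are linearly independent. The incidence matrix of a forest has full rank, so each of these conditions says that a nonzero polynomial in $A$ does not vanish. Hence any matrix drawn from a density is generic with probability one. This includes any fixed design after an arbitrarily small perturbation with a density. Put
\[
n_A=\begin{cases}K&\text{if $A$ is generic},\\ \min\{K,M-N\}&\text{otherwise}.\end{cases}
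\]

\begin{theorem}[Main Result]\label{thm:main}
There is an absolute constant $c>0$ such that every $A\in\R^{M\times K}$ satisfies the following bounds.
\begin{enumerate}
\item[(a)] $\kappa(A)\ge K^{-3}\,2^{\,n_A/((s+2)(s+3))}$.
\item[(b)] $\kappa(A)\ge K^{-3}\,2^{\lfloor c\,n_A/((s+3)\log K)\rfloor}$.
\item[(c)] If $2\sqrt{n_A}\le s+1\le n_A/640$, then
$\kappa(A)\ge K^{-3}\left(\frac{(s+1)^2}{2n_A}\right)^{\lfloor n_A/(640(s+1))\rfloor}$.
\item[(d)] If $A$ is generic, $M\ge2N$ and $s+3\le K/2$, then
$\kappa(A)\ge K^{-3}\left(\frac{cM}{K\log K}\right)^{\frac12\lfloor K/(s+3)\rfloor}$.
\item[(e)] $\kappa(A)\ge cK/\log^2N$.
\end{enumerate}
\end{theorem}

In particular, at $N=2K$ we have $\kappa(A)\ge K^{-3}2^{K/6}$ for every generic matrix, and for every matrix with at least $3K$ rows. Random matrices come close to these limits.

\begin{theorem}\label{thm:random}
Let the entries of $A$ be i.i.d.\ and centered, with subgaussian norm at most $b$ and density bounded by $b$. There is $C=C(b)$ such that, with probability at least $1-2e^{-N}$,
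\[
\kappa(A)\le\bigl(CN(M/N)^6\bigr)^{N/(s+1)} .
\]
\end{theorem}

\begin{corollary}\label{cor:law}
Let $K\to\infty$ with $M\le K^{O(1)}$, and fix $\eta>0$. Let $\kappa^*$ be the infimum of $\kappa(A)$ over generic matrices, or over all matrices if $M\ge N+K$.
\begin{enumerate}
\item $\kappa^*\le K^{O(1)}$ if and only if $s=\Omega(K)$.
\item If $s\ge K^{1/2+\eta}$, then
\begin{equation}\label{eq:law}
\log\kappa^*=\Theta\!\left(\frac{N}{N-2K+1}\,\log K\right).
\end{equation}
\item For all $s\ge0$, \eqref{eq:law} holds up to a factor $O(\log^2K)$.
\item If $M\ge K^{1+\eta}$, then \eqref{eq:law} holds for all $s\ge0$ for the infimum over generic matrices.
\end{enumerate}
\end{corollary}

\begin{proof}
All upper bounds come from Theorem~\ref{thm:random}. For the lower bounds we have $n_A=K$. When $K/(s+1)$ is below a suitable constant, $N/(s+1)$ is bounded, and (e) gives 2) and 4). Above that constant they follow from (c) and (d). Statement 3) follows from (b) and (e). For 1), suppose that $s=o(K)$ along a subsequence, and apply (b) if $s\le K^{2/3}$ and (c) otherwise.
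\end{proof}

For Gaussian matrices we also identify the constant in the exponent.

\begin{theorem}\label{thm:gauss}
Fix $\mu\ge2$. Let $2K\le N\le M\le\mu K$, and let $A$ have i.i.d.\ standard Gaussian entries. There are $c,C>0$, depending only on $\mu$, such that with probability tending to one as $K\to\infty$,
\[
(cN)^{(N-1)/(s+3)}\le\kappa(A)\le(CN)^{N/(s+1)} .
\]
Moreover, the lower bound is witnessed by a pair $x,-x$: there are $x\neq0$, a selection $B=SA$ and a permutation matrix $\Pi$ with
\begin{equation}\label{eq:antipodal}
\|Bx+\Pi Bx\|\le2(cN)^{-(N-1)/(s+3)}\|Bx\| .
\end{equation}
In particular, if $s=\Omega(K)$, then $\kappa(A)=\Theta\bigl(N^{N/(N-2K)}\bigr)$.
\end{theorem}

The last statement follows because both exponents are $N/s+O(1/N)$ when $s=\Omega(K)$.

\section{The Recovery Algorithm}\label{sec:alg}

We use the least-squares decoder of \cite{UHV}, which returns a minimizer $\widehat x$ of $\min_{S\in\mathcal S}\|y-SAx\|$. We do not consider its running time. The next proposition shows that it is optimal up to a factor of two, and that $\alpha$ is the right quantity to study.

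\begin{proposition}\label{prop:alg}
The least-squares decoder satisfies $\|\widehat x-x\|\le2\|w\|/\alpha(A)$. For every decoder and every $\sigma>0$, the supremum of the error over all $x$, $S$ and $\|w\|\le\sigma$ is at least $\sigma/\alpha(A)$. Moreover, $\alpha(A)>0$ if and only if every signal is determined by its noiseless measurements.
\end{proposition}

\begin{proof}
The residual of $\widehat x$ is at most $\|w\|$, so $D_A(x,\widehat x)\le2\|w\|$. This gives the first claim.

For the second, rescale a pair $x\ne x'$ so that $D_A(x,x')\le2\sigma$. The midpoint of the two closest measurement vectors is compatible with both signals. The error on one of them is therefore at least $\|x-x'\|/2$. Now optimize over the pair and the scale.

Finally, noiseless uniqueness means that for each $S,S'$ the linear map $(x,x')\mapsto x-x'$ vanishes on the kernel of $(x,x')\mapsto SAx-S'Ax'$. The first map then factors through the second. There are finitely many pairs $S,S'$, so $\alpha(A)>0$. The converse is clear.
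\end{proof}

With $\snr=\|SAx\|^2/\|w\|^2$, as in \cite{UHV}, every nonzero signal satisfies
\[
\|\widehat x-x\|/\|x\|\le2\kappa(A)/\sqrt{\snr}.
\]
Consider Theorem~\ref{thm:gauss} with $s=\Omega(K)$. If $\snr/N^{2N/(N-2K)}\to\infty$, the relative error tends to zero uniformly over all signals. If instead $\snr\le cN^{2N/(N-2K)}$ is allowed, then by \eqref{eq:antipodal} the observation $(Bx-\Pi Bx)/2$ is compatible with both $x$ and $-x$. Every decoder then has relative error at least one on some signal. Thus the threshold for universal recovery is
\[
\snr\asymp N^{2N/(N-2K)} .
\]
For example, it is $N^6$ when $N=3K$ and $N^4$ when $N=4K$.

\section{Proof of the Main Result}\label{sec:proof}

We normalize $\|A\|=1$, so that $\|a_i\|\le1$ for every $i$. We first reduce the problem to a statement about subset sums, and then prove that statement in the three forms listed in Table~\ref{tab:parts}. Part (e) is independent and is proved last.

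Call $(n,d,r,\eps)$ \emph{balanceable} if the following holds. For all $b_1,\dots,b_n$ in the unit ball of $\R^d$, there are a unit vector $u$ and disjoint nonempty sets $B_1,\dots,B_r\subset[n]$ with $|\inp{b(B_k)}{u}|\le\eps$ for all $k$. Note that $d-1$ such sets are available for free, with $\eps=0$. We shall need $r=d+s+1$.

\begin{table}[h]
\centering
\caption{The cases of the proof}\label{tab:parts}
\begin{tabular}{|c|c|c|l|c|}\hline
Part & $d$ & $r$ & Source of the blocks & Lemma\\\hline
(a) & $s+3$ & $2s+4$ & pairs of close subset sums & \ref{lem:pairs}\\
(b), (d) & $2$ & $s+3$ & sunflowers & \ref{lem:sun}\\
(c) & $s+1$ & $2s+2$ & nearly independent random signs & \ref{lem:signs}\\\hline
\end{tabular}
\end{table}

\subsection{From block sums to indistinguishable signals}

As in the cycle decomposition of \cite{UHV}, a pair $S,S'$ defines a directed graph on $[M]$. Its $k$-th edge goes from the $k$-th row chosen by $S$ to the $k$-th row chosen by $S'$. The graphs that arise are exactly those with $N$ edges and all in-degrees and out-degrees at most one. Loops are allowed.

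For $B\subset[M]$ let $W(B)=\operatorname{span}\{a_i-a_j:i,j\in B\}$. Call disjoint nonempty sets $B_1,\dots,B_t$ \emph{free} if $\dim\sum_kW(B_k)=\sum_k(|B_k|-1)$.

\begin{lemma}\label{lem:cycles}
Let $B_1,\dots,B_t$ be free, with $\sum_k|B_k|\le N$. Let $J\subset[M]$ be disjoint from them, possibly empty, and suppose that
\[
t+\dim\Bigl(W(J)+\sum_kW(B_k)\Bigr)\ge N .
\]
Then $\alpha(A)^2\le\sum_k\inp{a(B_k)}{u}^2$ for every unit vector $u$.
\end{lemma}

\begin{proof}
Place a directed cycle on each $B_k$ and call one of its edges the closing edge. By freeness, the vectors $a_j-a_i$ on the other edges $i\to j$ are linearly independent. By the dimension hypothesis, $W(J)$ supplies at least $\ell=N-\sum_k|B_k|$ further independent directions. Hence we can add a directed path with $\ell$ edges inside $J$ and keep all the differences independent. The graph now has $N$ edges.

By independence, there is $x$ such that $\inp{a_j-a_i}{x}=\inp{a_i}{u}$ on every edge $i\to j$ that is not a closing edge. On these edges the discrepancy $\inp{a_i}{x+u}-\inp{a_j}{x}$ is zero. The discrepancies around the $k$-th cycle sum to $\inp{a(B_k)}{u}$, so this is the discrepancy on its closing edge. Therefore $D_A(x+u,x)^2\le\sum_k\inp{a(B_k)}{u}^2$.
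\end{proof}

\begin{proposition}\label{prop:transfer}
If $(n_A,d,d+s+1,\eps)$ is balanceable, then $\alpha(A)\le K\eps$.
\end{proposition}

\begin{proof}
Write $r=d+s+1$. Necessarily $d+1\le r\le n_A\le K$.

\emph{Case 1: $A$ is generic.} Choose disjoint sets $Z,I\subset[N]$ with $|Z|=K-d-1$ and $|I|=K$. Let $U$ be a $d$-dimensional subspace orthogonal to $a([N])$ and to all $a_i$ with $i\in Z$. Apply the hypothesis to the projections of the $a_i$, $i\in I$, onto $U$. We obtain a unit vector $u\in U$ and sets $B_1,\dots,B_r\subset I$.

Partition $[N]$ into the singletons of $Z$, the sets $B_1,\dots,B_{r-1}$, and the remainder $B^*\supset B_r$. There are $K-d-1+r=N-K$ blocks. Spanning trees of these blocks form a forest with $K$ edges, so the blocks are free and Lemma~\ref{lem:cycles} applies with $J=\emptyset$. The singletons contribute zero. Since $\inp{a([N])}{u}=0$, we have $|\inp{a(B^*)}{u}|\le(r-1)\eps$. Hence $\alpha(A)\le r\eps$.

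\emph{Case 2: $n_A=\min\{K,M-N\}$.} We may assume $\alpha(A)>0$. Then every $N$ rows span $\R^K$, since otherwise $D_A(x,0)=0$ for some $x\ne0$. Let $I$ index $n_A$ independent rows. At least $N$ rows remain. Among them choose a basis, indexed by $J$, and $K-d$ further rows, indexed by $Z$. Let $U$ be a $d$-dimensional subspace orthogonal to all $a_i$ with $i\in Z$, and obtain $u\in U$ and $B_1,\dots,B_r\subset I$ as before.

These sets and the singletons of $Z$ are free, because the rows in $I$ are independent. They cover at most $2K\le N$ indices, and their number is $K-d+r=N-K+1$. Since $\dim W(J)=K-1$, Lemma~\ref{lem:cycles} gives $\alpha(A)\le\sqrt r\,\eps$.
\end{proof}

\subsection{Few surplus measurements}

\begin{lemma}\label{lem:pairs}
Let $d\ge2$ and $p=\lfloor n/(d-1)\rfloor\ge2$. Then $(n,d,2d-2,\eps)$ is balanceable with $\eps=2p(p+1)^{1/d}2^{-p/d}$.
\end{lemma}

\begin{proof}
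Take $d-1$ disjoint groups of $p$ indices. Each group has $Q\ge2^p/(p+1)$ subsets of size $\lfloor p/2\rfloor$, and their sums lie in a ball of radius $p/2$. By comparing volumes, two of these sums are within $2pQ^{-1/d}\le\eps$ of each other. Removing the intersection of the two subsets leaves two disjoint nonempty sets with the same difference of sums. Choose $u$ orthogonal to the sum of one of the two sets in each group.
\end{proof}

\begin{proof}[Proof of (a)]
If $n_A<2(s+2)$, the bound follows from $\kappa\ge1$. Otherwise take $d=s+3$, so that $2d-2=d+s+1$. Since $p\le K/2$ and $d\ge3$, the lemma gives $\eps\le K^2\,2^{-n_A/((s+2)(s+3))}$. Apply Proposition~\ref{prop:transfer}.
\end{proof}

\subsection{Many blocks with nearly equal sums}

A sunflower with $r$ petals is a family of $r$ distinct sets whose pairwise intersections all coincide. We use the bound of Bell, Chueluecha and Warnke \cite{BCW}, which refines \cite{ALWZ}: there is $C_1\ge4$ such that, for $r,m\ge2$, every family of at least $(C_1r\log m)^m$ distinct $m$-element sets contains a sunflower with $r$ petals. The use of sunflowers to find equal subset sums is due to Erd\H{o}s and S\'ark\"ozy \cite{ES}.

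\begin{lemma}\label{lem:sun}
Let $r,m\ge2$ and $\Lambda=n/(C_1rm\log m)\ge1$. Then $(n,2,r,6m\Lambda^{-m/2})$ is balanceable, with blocks of size at most $m$.
\end{lemma}

\begin{proof}
Let $Q=\lfloor\Lambda^{m/2}\rfloor$, and divide $[-m,m]^2$ into $Q^2$ equal squares. Some square contains the sums of at least $(n/m)^m/Q^2\ge(C_1r\log m)^m$ subsets of size $m$. Take a sunflower among them and remove its core. We are left with $r$ disjoint nonempty sets whose sums differ by at most $3m/Q\le6m\Lambda^{-m/2}$. Choose $u$ orthogonal to the first sum.
\end{proof}

\begin{proof}[Proof of (b) and (d)]
Set $r=s+3$. For (b), let $n=n_A$ and $m=\lfloor n/(4C_1r\log K)\rfloor$. The bound is trivial if $m\le1$. Otherwise $\Lambda\ge4$, so $\eps\le K^22^{-m}$, and Proposition~\ref{prop:transfer} applies.

For (d), repeat Case 2 of that proposition with $d=2$, but now let $I$ contain all rows outside $J$ and $Z$. Thus $|I|\ge M/2$. Take $m=\lfloor K/r\rfloor\ge2$, so that $\Lambda\ge M/(2C_1K\log K)$. The bound is trivial if $\Lambda<1$. Otherwise the sets given by Lemma~\ref{lem:sun} cover at most $K$ indices, so they are free by genericity. We get $\alpha(A)\le6m\sqrt r\,\Lambda^{-m/2}\le K^3\Lambda^{-m/2}$.
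\end{proof}

\subsection{The logarithmic factor in the exponent}

Part (b) gives no polynomial gain when $s$ is a small multiple of $K$. To obtain one, we choose $u$ at random. If we could choose the signs of the numbers $\inp{b_i}{u}$, the pigeonhole principle would give many very small sums. We show that nearly independent random signs are almost as good.

\begin{lemma}\label{lem:signs}
Let $2\sqrt n\le d\le n/640$ and $m=\lfloor n/(640d)\rfloor$. Then $(n,d,2d,\eps)$ is balanceable with $\eps=2m(2n/d^2)^m$.
\end{lemma}

\begin{proof}
The hypotheses imply $d\ge2560$. Put $t=\lfloor d/400\rfloor\ge d/800$ and $p=20t$. Then $m/t\le2n/d^2\le1/2$, and therefore
\begin{equation}\label{eq:pigeon}
\frac{m}{\binom tm-1}\le2m(m/t)^m\le\eps .
\end{equation}

\emph{Step 1: independent signs.} For $z\in\R^p$, call a nonempty set $B\subset[p]$ \emph{small} if $|B|\le2m$ and $|z(B)|\le\eps\|z\|_\infty$. Call $z$ \emph{poor} if some set of $t$ indices meets every small set. The union of a maximal disjoint family of small sets meets every small set. Hence a vector that is not poor has more than $t/(2m)$ disjoint small sets.

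We claim that, for any magnitudes $\rho_1,\dots,\rho_p>0$, at most a fraction $2^{-7t}$ of the vectors $(\pm\rho_1,\dots,\pm\rho_p)$ are poor. Fix $F\subset[p]$ with $|F|=t$. Let $\mathcal H_F$ be the set of sign patterns for which $F$ meets every small set.

Consider any $T\subset[p]\setminus F$ with $|T|=t$. By \eqref{eq:pigeon} and the pigeonhole principle, $T$ has distinct $m$-element subsets $X,Y$ with $|\rho(X)-\rho(Y)|\le\eps\max_i\rho_i$. No pattern in $\mathcal H_F$ is positive on $X\setminus Y$ and negative on $Y\setminus X$, since $X\triangle Y$ would then be a small set that avoids $F$. Thus $\mathcal H_F$ does not shatter $T$, that is, it does not realize all $2^t$ patterns on $T$.

By the Sauer--Shelah lemma \cite{Sauer}, a family of patterns on at most $p$ coordinates that shatters no $t$-element set has at most $\sum_{k<t}\binom pk\le(20e)^t$ members. Applying this outside $F$ gives $|\mathcal H_F|\le2^t(20e)^t$. Summing over $F$, the number of poor patterns is at most $2^t(20e)^{2t}\le2^{13t}$. This proves the claim, since there are $2^{20t}$ patterns.

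\emph{Step 2: nearly orthogonal groups.} The set of inputs $(b_i)$ for which the conclusion holds is closed. We may therefore assume that every $d$ of the $b_i$ are independent. Forster's theorem \cite{Forster} then gives an invertible matrix $L$ such that the unit vectors $e_i=Lb_i/\|Lb_i\|$ satisfy $\sum_ie_ie_i^{\sf T}=(n/d)I_d$.

If a subspace has dimension at most $p\le d/20$, the squared lengths of the projections of the $e_i$ onto it sum to at most $n/20$. So fewer than $n/2$ of them exceed $1/10$. As long as at most $n/2$ indices have been used, we can therefore add to a partial group an unused vector at squared distance at least $9/10$ from its span. This produces $\lfloor n/(2p)\rfloor\ge n/(80t)$ disjoint groups of $p$ vectors. Each has a Gram matrix $G$ with unit diagonal and $\det G\ge(9/10)^p$.

\emph{Step 3: a random direction.} Let $g$ be standard Gaussian in $\R^d$ and put $u=L^{\sf T}g/\|L^{\sf T}g\|$. Up to a common positive factor, $\inp{b_i}{u}$ equals $\|Lb_i\|\inp{e_i}{g}$. On one group the vector $(\inp{e_i}{g})$ has law $\mathcal N(0,G)$, and its relative entropy satisfies
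\[
D\bigl(\mathcal N(0,G)\,\|\,\mathcal N(0,I_p)\bigr)=-\tfrac12\log\det G\le1.06\,t .
\]
Let $\mathcal E$ be the set of $\xi\in\R^p$ for which $(\|Lb_i\|\xi_i)$ is poor. Under $\mathcal N(0,I_p)$ the signs are uniform given the magnitudes, so $\mathcal E$ has probability at most $2^{-7t}$ by Step 1. The inequality $P(\mathcal E)\log(1/Q(\mathcal E))\le D(P\|Q)+\log2$ now shows that the group is poor with probability at most
\[
\frac{1.06\,t+\log2}{7t\log2}<\frac12 .
\]
Hence, for some $g$, at least half of the groups are not poor. Together they contain at least
\[
\frac12\cdot\frac n{80t}\cdot\frac t{2m}=\frac n{320m}\ge2d
\]
disjoint small sets. Since $|\inp{b_i}{u}|\le1$, each of their sums is at most $\eps$ in absolute value.
\end{proof}

Part (c) follows from this lemma and Proposition~\ref{prop:transfer} with $d=s+1$.

\subsection{A bound for every oversampling ratio}

Part (e) is a standard packing argument. Let $\delta=C\log^2N/K$ with $C$ large. We may assume $\delta\le1$, since $\kappa\ge1$. Fix $S\in\mathcal S$. For $\|x\|\le1$, round each entry of $SAx$ toward zero, to the grid formed by $0$ and the numbers $\pm(1+\delta)^{-k}$, $k\ge0$, of modulus at least $\delta/\sqrt N$. The rounding error has norm at most $3\delta$.

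The grid has $O(\delta^{-1}\log N)$ points. The number of possible rounded multisets is therefore at most $(N+1)^{O(\delta^{-1}\log N)}<2^K$. The unit ball contains $2^K$ points at mutual distances at least $1/2$, and two of them have the same rounded multiset. Thus $\alpha(A)\le12\delta$. This completes the proof of Theorem~\ref{thm:main}.

\section{Achievability with Random Matrices}\label{sec:random}

We prove Theorem~\ref{thm:random}. Constants may depend on $b$. Put $\nu=C_0\sqrt{M/N}$, where $C_0\ge1$ is such that $\|A\|\le\nu\sqrt N$ with probability at least $1-e^{-M}$ \cite[Theorem~4.4.5]{Ver}.

Rudelson and Vershynin \cite{RV} proved that if a random vector has independent coordinates with densities at most $b$, then its orthogonal projection onto any $r$-dimensional subspace has density at most $(Cb)^r$. A ball of radius $3\sqrt N$ in dimension $r\le N$ has volume at most $C^N$. Consequently, for any linear map $\mathcal L:\R^{M\times K}\to\R^N$ with Gram matrix $\Sigma=\mathcal L\mathcal L^*$,
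\begin{equation}\label{eq:smallball}
\Pb\bigl(\|\mathcal L(A)\|\le3\eps\sqrt N\bigr)\le C^N\eps^{\rank\Sigma}(\pdet\Sigma)^{-1/2}.
\end{equation}

Fix $S,S'$, and put $P=(S+S')/2$, $Q=(S-S')/2$, $u=x-x'$ and $z=x+x'$. Then
\[
SAx-S'Ax'=PAu+QAz,\qquad PP^{\sf T}+QQ^{\sf T}=I_N,\qquad PQ^{\sf T}+QP^{\sf T}=0 .
\]
So the Gram matrix of the map $A\mapsto PAu+QAz$ is $\|u\|^2PP^{\sf T}+\|z\|^2QQ^{\sf T}$.

Let $p=\rank P$ and $q=\rank Q$. The matrices $4PP^{\sf T}$ and $4QQ^{\sf T}$ are integral and positive semidefinite, so their pseudo-determinants are positive integers. Diagonalizing the two matrices simultaneously gives
\begin{equation}\label{eq:det}
\det(PP^{\sf T}+R^2QQ^{\sf T})\ge4^{-N}\max\{R^{2q},R^{2(N-p)}\}\qquad(R>0).
\end{equation}

In the graph of $S,S'$, a vector in $\ker P^{\sf T}$ is a labeling of the edges that vanishes on paths and alternates in sign around cycles. Thus $N-p$ is the number of even cycles, and $p\ge N/2$. With $h=(s+1)p/N$, it follows that
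\begin{equation}\label{eq:h}
h\le s+1,\qquad p-K+1-h=\frac{p(2K-1)}N-K+1\ge\frac12 .
\end{equation}

\begin{lemma}\label{lem:onepair}
Let $0<\eps\le1$. The probability that $\|A\|\le\nu\sqrt N$ and that $\|PAu+QAz\|\le\eps\sqrt N$ for some unit vector $u$ and some $z\in\R^K$ is at most $(C\nu)^N\eps^h$.
\end{lemma}

\begin{proof}
Put $\delta=\eps/\nu$. Moving $u$ or $z$ by at most $\delta$ changes $PAu+QAz$ by at most $\eps\sqrt N$. Replace $u$ by a point of a $\delta$-net of the unit sphere of size at most $C^N\delta^{1-K}$.

Suppose first that $q\le K$. Let $E$ be the orthogonal projection onto $\ker Q^{\sf T}$, which has rank at least $N-K$. Applying $E$ removes $z$, and the map $A\mapsto EPAu$ has Gram matrix $E$. By \eqref{eq:smallball}, the probability is at most $C^N\delta^{1-K}\eps^{N-K}\le(C\nu)^N\eps^{s+1}$.

Now let $q\ge K+1$. If $\|z\|\le\delta$, replace $z$ by $0$. By \eqref{eq:smallball}, this range contributes at most $(C\nu)^N\eps^{p-K+1}$, which suffices by \eqref{eq:h}.

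Divide the remaining $z$ into shells $R\le\|z\|\le2R$, where $R=2^k\delta$ and $k\ge0$. Each shell contains a $\delta$-net of itself of size at most $(5R/\delta)^K$. By \eqref{eq:smallball} and \eqref{eq:det}, it contributes at most
\[
C^N\nu^{2K-1}\eps^{s+1}R^K\min\{R^{-q},R^{p-N}\}.
\]
For $R\ge1$ this is at most $(C\nu)^N\eps^h/R$. For $R<1$ we use $\eps\le\nu R$ and \eqref{eq:h} to bound it by
\[
(C\nu)^N\eps^hR^{p-K+1-h}\le(C\nu)^N\eps^hR^{1/2}.
\]
Both bounds are geometrically summable over the shells.
\end{proof}

The event in the lemma depends only on the graph of $S,S'$. We claim that at most $\binom MN^22^NN^p$ graphs have $N-p$ even cycles. To encode such a graph, choose its set of tails and its set of heads, mark one vertex on each even cycle, and specify the successors of the $p$ unmarked tails. The successor of a marked vertex is then determined: it is the start of the specified path that ends at that vertex.

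Take $\eps=(\Lambda N)^{-N/(s+1)}$ with $\Lambda\ge1$, so that $N^p\eps^h=\Lambda^{-p}\le\Lambda^{-N/2}$. The sum of the probabilities in Lemma~\ref{lem:onepair} over all graphs is at most
\[
\bigl(C(M/N)^{5/2}\bigr)^N\Lambda^{-N/2}.
\]
This is at most $e^{-N}$ for $\Lambda=C'(M/N)^5$ with $C'$ large. Hence, with probability at least $1-2e^{-N}$, we have $\alpha(A)\ge\eps\sqrt N$ and $\kappa(A)\le\nu/\eps$. Since $N/(s+1)\ge1$, Theorem~\ref{thm:random} follows.

\section{The Exact Order for Gaussian Matrices}\label{sec:gauss}

The upper bound in Theorem~\ref{thm:gauss} is a case of Theorem~\ref{thm:random}. The lower bound comes from a vector whose entries almost cancel in pairs.

\begin{proposition}\label{prop:symmetric}
Fix $\gamma_0>0$. Let $N=2n$ and $\gamma_0N\le K\le n$, and let $V$ be a uniformly random $K$-dimensional subspace of $\R^N$. There is $C_*=C_*(\gamma_0)$ such that, for
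\[
\eps=(C_*/n)^{n/(n-K+1)},
\]
the following holds with probability tending to one. There are a unit vector $v\in V$ and a permutation matrix $\Pi$ with $\|v+\Pi v\|\le2\eps$.
\end{proposition}

This implies \eqref{eq:antipodal}, and hence the lower bound on $\kappa$. Indeed, let $B$ consist of the first $N$ rows of $A$. If $N$ is even, take $V$ to be the range of $B$; the exponent is $N/(s+2)$. If $N$ is odd, restrict $x$ to $a_N^\perp$ and use the first $N-1$ rows, which form a Gaussian matrix of size $(N-1)\times(K-1)$ on that space. The last measurement is zero and is matched with itself. The exponent is then $(N-1)/(s+3)$.

We prove the proposition by the second moment method. For a perfect matching $\pi$ of $[N]$, let
\[
E_\pi=\{v\in\R^N: v_i=-v_{\pi(i)}\text{ for all }i\}.
\]
Choose $\pi$ uniformly, and then choose $z$ uniformly on the unit sphere of $E_\pi$. For unit vectors put $\Delta(z,z')=(1-\inp z{z'}^2)^{1/2}$. This is the operator norm of $zz^{\sf T}-z'z'^{\sf T}$, so it satisfies the triangle inequality. The next lemma is proved in the Appendix.

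\begin{lemma}\label{lem:overlap}
Let $z'$ be an independent copy of $z$. Write $\tau=\inp z{z'}$ and $\Delta=\Delta(z,z')$. Then $\sqrt N\tau$ converges in law to a standard Gaussian, and for $0<t<1$,
\begin{align}
\Pb(|\tau|\ge t)&\le2(1-t^2)^n\exp\Bigl(\frac{t^2}{1-t^2}(3+\log n)\Bigr),\label{eq:bulk}\\
\Pb(\Delta\le t)&\le C^n\bigl(t^{2n-1}+n^{-n}t^{n-1}\bigr).\label{eq:near}
\end{align}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:symmetric}]
By passing to subsequences we may assume $K/N\to\gamma\in[\gamma_0,1/2]$. The exponent $n/(n-K+1)$ then stays bounded away from one, so $N\eps\to0$.

Given $z$, let $v$ be uniform on the unit vectors within distance $\eps$ of $z$. Let $f$ be the density of $v$ with respect to the uniform probability measure on the sphere, obtained by averaging the densities of these caps. Let $Z$ be the average of $f$ over the unit sphere of $V$. Then $\E Z=1$. If $Z>0$, some unit vector of $V$ is within $\eps$ of some $E_\pi$, which is the desired conclusion. It therefore suffices to show $\E Z^2\le1+o(1)$.

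The inner product of two independent uniform unit vectors in $\R^d$ has density $c_d(1-t^2)^{(d-3)/2}$, where $c_d\sim\sqrt{d/2\pi}$. Two independent uniform unit vectors in $V$ have a rotation-invariant joint law in $\R^N$. Comparing the two densities gives
\begin{equation}\label{eq:second}
\E Z^2=\frac{c_K}{c_N}\,\E\,\Delta(v,v')^{-(N-K)},
\end{equation}
where $(z',v')$ is an independent copy of $(z,v)$. Note that $|\Delta(v,v')-\Delta|\le2\eps$. We split the expectation according to whether $\Delta\le\delta_0$, for a small constant $\delta_0$.

\emph{Nearly parallel pairs.} We have
\[
\E\bigl[\Delta(v,v')^{-(N-K)}\mid z,z'\bigr]\le C^N\max\{\Delta,\eps\}^{-(N-K)} .
\]
For $\Delta\ge4\eps$ this follows from $\Delta(v,v')\ge\Delta/2$. Otherwise, integrate the cap estimate $\Pb(\Delta(v,v')\le t\mid z,z',v')\le C^N(t/\eps)^{N-1}$, using $N-K\le N-2$. Summing over $t=2^{-k}\delta_0\ge\eps$ and using \eqref{eq:near}, the event $\Delta\le\delta_0$ contributes at most
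\[
C^N\sum_tt^{-(N-K)}\bigl(t^{N-1}+n^{-n}t^{n-1}\bigr)
\le C^N\bigl(\delta_0^{K-1}+n^{-n}\eps^{-(n-K+1)}\bigr).
\]
This tends to zero if $\delta_0$ is small and $C_*$ is large in terms of $\gamma_0$.

\emph{The remaining pairs.} Since $N\eps\to0$, on the event $\Delta>\delta_0$ the integrand in \eqref{eq:second} equals $(1+o(1))X$ uniformly, where
\[
X=(1-\tau^2)^{-(N-K)/2}\,\mathbf 1\{\Delta>\delta_0\}.
\]
By Lemma~\ref{lem:overlap}, $X$ converges in law to $e^{(1-\gamma)\xi^2/2}$, with $\xi$ standard Gaussian. When $1-t^2\ge\delta_0^2$, we have $t^2/(1-t^2)\le\delta_0^{-2}\log\frac1{1-t^2}$. So \eqref{eq:bulk} gives
\[
\Pb(X\ge\lambda)\le2\lambda^{-(N-O(\log N))/(N-K)}\qquad(\lambda>1).
\]
The exponent tends to $-1/(1-\gamma)<-1$, so the variables $X$ are uniformly integrable. Hence $\E X\to\gamma^{-1/2}$. Since $c_K/c_N\to\gamma^{1/2}$, we conclude that $\E Z^2\to1$.
\end{proof}

\section{Conclusions}\label{sec:conc}

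Twice as many measurements as unknowns give uniqueness in unlabeled sensing, but at that threshold noise is amplified exponentially. Polynomial stability requires a surplus proportional to the dimension. The trade-off is governed by the ratio $N/(N-2K+1)$. Random matrices are optimal up to a constant factor in the exponent when the surplus exceeds $K^{1/2+\eta}$. For Gaussian matrices in the proportional regime, the threshold signal-to-noise ratio is $N^{2N/(N-2K)}$.

Three questions remain. First, when $M=N$, parts (a)--(c) of Theorem~\ref{thm:main} cover only generic matrices. We have not excluded a stable matrix on the exceptional hypersurface, although almost every perturbation of it would be unstable. Second, for generic $2K\times K$ matrices our bounds leave the optimum between $2^{cK}$ and $K^{CK}$. Third, the two signals in Lemma~\ref{lem:cycles} may be much closer to each other than to the origin. It would be interesting to prove the same lower bounds for well-separated signals, as Theorem~\ref{thm:gauss} does for Gaussian matrices. Our argument does not settle the Balan--Wang conjecture, because it relies on long cycles, which have no counterpart among sign changes.

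\appendices
\section{Proof of Lemma~\ref{lem:overlap}}

Let $\pi,\pi'$ be the two matchings. Their union consists of $j$ alternating cycles, of lengths $2\ell_1,\dots,2\ell_j$ with $\sum_i\ell_i=n$. A common edge counts as a cycle of length two. Expose $\pi'$ along these cycles. When $2i+2$ points are still unmatched, exactly one of the $2i+1$ possible partners closes a cycle. Therefore
\begin{equation}\label{eq:cycles}
\E\theta^j=\prod_{i=0}^{n-1}\frac{2i+\theta}{2i+1}\qquad(\theta>0).
\end{equation}

Each pair of a matching gives a unit vector with entries $1/\sqrt2$ and $-1/\sqrt2$ on that pair. These vectors form orthonormal bases of $E_\pi$ and $E_{\pi'}$. Let $\Gamma$ be the matrix of inner products between the two bases. With suitable signs, the block of $\Gamma$ for a cycle of length $2\ell$ is the average of the identity and the cyclic shift. Its singular values are $|1+\omega|/2$, where $\omega$ runs over the $\ell$-th roots of unity. Given the matchings, we may write
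\[
\tau=\frac{g^{\sf T}\Gamma g'}{\|g\|\,\|g'\|},
\]
where $g,g'$ are independent standard Gaussian vectors in $\R^n$. The variable $\tau$ is independent of their norms.

\emph{The limit law.} We have $\|\Gamma\|\le1$, and the squared singular values sum to $n/2+O(j)$. By \eqref{eq:cycles}, $\E j=O(\log n)$. After diagonalizing $\Gamma$, the Lindeberg theorem shows that $g^{\sf T}\Gamma g'/\sqrt{n/2}$ is asymptotically standard Gaussian. Since $\|g\|\|g'\|/n\to1$ in probability, so is $\sqrt N\tau$.

\emph{Proof of \eqref{eq:bulk}.} We evaluate a Gaussian moment generating function cycle by cycle, as in \cite{LWX}. Put $\lambda=2t/(1+t^2)$. Then $1-\lambda^2|1+\omega|^2/4=|1-t^2\omega|^2/(1+t^2)^2$, so
\[
\E\bigl[e^{\lambda g^{\sf T}\Gamma g'}\mid\Gamma\bigr]=\det(I-\lambda^2\Gamma\Gamma^{\sf T})^{-1/2}
=(1+t^2)^n\prod_i(1-t^{2\ell_i})^{-1}\le(1+t^2)^n(1-t^2)^{-j}.
\]
By \eqref{eq:cycles}, $\E(1-t^2)^{-j}\le\exp\bigl(\frac{t^2}{1-t^2}(1+\log n)\bigr)$.

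Next write $\|g\|\|g'\|=\phi Y/2$, where $Y=\|g\|^2+\|g'\|^2$ has the $\chi^2_{2n}$ law and $\phi\in[0,1]$ is independent of $Y$. The ratio $\|g\|^2/Y$ has the Beta$(n/2,n/2)$ law, so $\E\phi\ge\E\phi^2=n/(n+1)$. For $\beta=\lambda t$, Jensen's inequality gives
\[
\E e^{\beta\|g\|\|g'\|}=\E(1-\beta\phi)^{-n}\ge\Bigl(1-\frac{\beta n}{n+1}\Bigr)^{-n}\ge(1-\beta)^{-n}e^{-\beta/(1-\beta)} .
\]
By independence,
\[
\Pb(\tau\ge t)\,\E e^{\beta\|g\|\|g'\|}\le\E e^{\lambda g^{\sf T}\Gamma g'} .
\]
Now substitute $1-\beta=(1-t^2)/(1+t^2)$ and $\beta/(1-\beta)=2t^2/(1-t^2)$. Since $\tau$ is symmetric, \eqref{eq:bulk} follows.

\emph{Proof of \eqref{eq:near}.} Fix the matchings. If $\Delta\le t$, then $z$ is within distance $t$ of $E_{\pi'}$, that is,
\[
g^{\sf T}(I-\Gamma\Gamma^{\sf T})g\le t^2\|g\|^2 .
\]
The matrix $I-\Gamma\Gamma^{\sf T}$ has rank $n-j$. Its pseudo-determinant is at least $4^{-n}$, since $2\Gamma$ is integral. The displayed event is independent of $\|g\|$, and $\Pb(\|g\|\le2\sqrt n)\ge3/4$. The Gaussian density bound therefore shows that it has probability at most $C^nt^{n-j}$.

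Given $z$, the unit vectors $z'\in E_{\pi'}$ with $\Delta(z,z')\le t$ form a set of $\Delta$-diameter at most $2t$. This set has probability at most $C^nt^{n-1}$. Hence
\[
\Pb(\Delta\le t)\le C^nt^{2n-1}\,\E t^{-j}.
\]
Finally, \eqref{eq:cycles} gives $\E t^{-j}\le(2n+1/t)^n/n!\le C^n\bigl(1+(nt)^{-n}\bigr)$, which proves \eqref{eq:near}. \hfill$\square$

\end{document}
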